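\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Entropy of the heat kernel and non-collapsed $\RCD$ spaces}
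\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Honda's characterization of compact non-collapsed $\RCD$ spaces. Its main point, that the reference measure has constant density with respect to the Hausdorff measure, is obtained by inserting the logarithm of the heat kernel into the Bakry--Ledoux gradient estimate. This argument involves only scalar quantities, and needs neither the heat kernel embedding nor the convergence of pull-back metrics. After a routine truncation it also reproves the conjecture of De Philippis--Gigli for non-compact spaces.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}

The $\RCD(K,N)$ condition on a metric measure space $(X,\dist,\meas)$ expresses that the space is Riemannian, with Ricci curvature at least $K$ and dimension at most $N$. Such a space has an essential dimension $\dim_{\dist,\meas}(X)\le N$, the dimension of its tangent cone at almost every point. Following De Philippis--Gigli \cite{DPG}, one calls the space \textit{non-collapsed} when $\meas$ is the Hausdorff measure $\haus^N$, and \textit{weakly non-collapsed} when $\meas\ll\haus^N$. They showed that the latter happens exactly when $\dim_{\dist,\meas}(X)=N$, and proposed the following.

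\begin{conjecture}\label{conj}
The reference measure of a weakly non-collapsed $\RCD(K,N)$ space is a positive constant multiple of $\haus^N$.
\end{conjecture}

After special cases due to Kapovitch--Ketterer \cite{KK} and Han \cite{Han20}, the conjecture was proved for compact spaces by Honda \cite{Honda} and in general by Brena--Gigli--Honda--Zhu \cite{BGHZ}. Our purpose is to give a simpler proof of Honda's main theorem, which reads as follows.

\begin{theorem}[Characterization of non-collapsed spaces, \cite{Honda}]\label{thm:main}
For a compact $\RCD(K,N)$ space $(X,\dist,\meas)$ of essential dimension $n$, the following are equivalent.
\begin{enumerate}
\item[\rm(1)]
\begin{enumerate}
\item[\rm(a)] Every eigenfunction $f$ of $-\Delta$ satisfies $\Delta f=\tr(\Hess_f)$ in $L^2(X,\meas)$, and
\item[\rm(b)] for some $C>0$ one has $\meas(B_r(x))\ge Cr^n$ for all $x\in X$ and $r\in(0,1)$.
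\end{enumerate}
\item[\rm(2)] The space is $\RCD(K,n)$ and $\displaystyle\meas=\frac{\meas(X)}{\haus^n(X)}\haus^n$.
\end{enumerate}
\end{theorem}

The difficult part is to show that $\meas$ has constant density with respect to $\haus^n$. We deduce this from a statement about the heat kernel $p$ alone. Put
\begin{equation}\label{eq:defS}
S_t(x):=-\int_Xp(x,y,t)\log p(x,y,t)\di\meas(y),\qquad
\rho_t(x):=(4\pi et)^{N/2}e^{-S_t(x)}.
\end{equation}
Thus $-\log\rho_t(x)$ is the pointed Nash entropy based at $x$, and $\rho_t\equiv1$ on $\mathbb{R}^N$.

\begin{theorem}[Constancy of the limit entropy]\label{thm:entropy}
On a compact $\RCD(K,N)$ space, $\rho_t$ converges pointwise as $t\to0^+$, and the limit $\rho_0$ is $\meas$-a.e.\ equal to a constant.
\end{theorem}

When the essential dimension is $N$, the function $\rho_0$ is the reciprocal of the density of $\meas$. This gives:

\begin{corollary}\label{cor:main}
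If a compact $\RCD(K,N)$ space has essential dimension $N$, then $\meas=c\haus^N$ for some $c\in(0,\infty)$.
\end{corollary}

\subsection{Key idea; the Bakry--Ledoux estimate for the logarithm of the heat kernel}

The proof in \cite{Honda} embeds $X$ in $L^2$ by the heat kernel and studies the pull-back metrics $g_t$. It establishes an integration by parts formula for $g_t$, shows that a drift term disappears as $t\to0^+$, and passes to the limit by the $L^p$-convergence theorem for the rescaled tensors $g_t$ from \cite{AHPT}. That theorem in turn rests on a blow-up analysis of vector fields and of the gradient of the heat kernel. The paper \cite{BGHZ} follows the same strategy. Recently Ren \cite{Ren} identified $\tr(\Hess_f)-\Delta f$ with a distributional derivative of the logarithm of the density. Constancy can also be deduced from this identity, whose proof uses the blow-up of a stress tensor built from Green kernels. In the opposite direction, Brena--Gennaioli \cite{BG} used metric currents to show that $\meas=\haus^n$ implies $\Delta=\tr\Hess$.

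Our argument uses the dimension bound directly. Suppose for illustration that the space is a closed weighted manifold and that $K=0$. The Bakry--Ledoux estimate \cite{BL} says that the quadratic form
\[
Q_x(u):=h_t|\nabla u|^2(x)-|\nabla h_tu|^2(x)-\frac{2t}{N}(\Delta h_tu)^2(x)
\]
is nonnegative, where $h_t$ is the heat flow. Take $u=-\log p(x,\cdot,t)$, fix a smooth function $f$, and set $\delta_t=\frac{2t}{N}\partial_t\log\rho_t$. One finds
\[
Q_x(u)\le\frac{N}{2t}\delta_t,\qquad
Q_x(f)=O(t),\qquad
Q_x(f,u)=\delta_t\Delta h_tf-\langle\nabla h_tf,\nabla S_t\rangle .
\]
In the Cauchy--Schwarz inequality the powers of $t$ cancel, so that $\langle\nabla h_tf,\nabla\rho_t\rangle=O(\rho_t\sqrt{\delta_t})$. But $\delta_t\rho_t/t$ is a multiple of $\partial_t\rho_t$, hence integrable in $t$. So $\delta_t\rho_t\to0$ along a sequence of times, and $\rho_0$ is constant.

The nonsmooth proof is this same computation. The only blow-up it needs is the pointwise convergence of the heat kernel at a regular point, and no result of \cite{Honda,BGHZ,AHPT} is used. Hessians do not occur in the proof of Corollary \ref{cor:main}. They enter only when we pass between condition (1a) and the $\RCD(K,n)$ condition, a short step which we take from \cite{Honda}.

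Several ingredients have precedents. The inequality $\delta_t\ge0$ is the known monotonicity of the Nash entropy; see Ni \cite{Ni}, and Kuwada--Li \cite{KL}, who study entropy monotonicity on $\RCD(0,N)$ spaces through the Wasserstein dual of the Bakry--Ledoux estimate. The dependence of the Nash entropy on its base point was estimated for Ricci flows by Hein--Naber \cite{HN} and by Bamler \cite{Bamler}, who also tests a sharp heat kernel inequality against the logarithm of the kernel. Taking a discriminant in a curvature inequality is familiar from Bakry's self-improvement argument (see \cite{Savare}). The point added here is the use of the mixed term $Q_x(f,u)$.

Section \ref{sec2} states the known facts that we need. Section \ref{sec3} proves Theorem \ref{thm:entropy}. In Section \ref{sec4} we deduce Corollary \ref{cor:main} and Theorem \ref{thm:main}, and then, as a supplement, remove the compactness assumption from the corollary.

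\section{$\RCD(K,N)$ spaces}\label{sec2}

Throughout, $(X,\dist)$ is a complete separable metric space with more than one point, $\meas$ is a Borel measure of full support which is finite on bounded sets, $K\in\mathbb{R}$ and $N\in[1,\infty)$. The value of a constant $C$ may change from line to line.

\subsection{Definition}

We write $H^{1,2}$ for the Sobolev space, $|\nabla f|$ for the minimal relaxed slope, and
\[
\lip f(x):=\limsup_{z\to x}\frac{|f(z)-f(x)|}{\dist(z,x)}.
\]
For Lipschitz $f$ one has $|\nabla f|\le\lip f$ a.e. When $H^{1,2}$ is a Hilbert space, we have the pointwise bilinear form $\langle\nabla f_1,\nabla f_2\rangle$, the self-adjoint Laplacian $\Delta$ and the heat flow $h_t=e^{t\Delta}$.

\begin{definition}\label{def:rcd}
The space $(X,\dist,\meas)$ is $\RCD(K,N)$ if $H^{1,2}$ is a Hilbert space and:
\begin{enumerate}
\item $\meas(B_r(x))\le Ce^{Cr^2}$ for some $x$ and $C$ and all $r>0$;
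\item (Sobolev-to-Lipschitz) each $f\in H^{1,2}$ with $|\nabla f|\le1$ a.e.\ agrees a.e.\ with a $1$-Lipschitz function;
\item (Bochner) whenever $f\in D(\Delta)$, $\Delta f\in H^{1,2}$, $0\le\varphi\in D(\Delta)$ and $\varphi,\Delta\varphi\in L^\infty$,
\begin{equation}\label{eq:bochner}
\frac12\int_X|\nabla f|^2\Delta\varphi\di\meas\ge\int_X\varphi\Big(\frac{(\Delta f)^2}{N}+\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2\Big)\di\meas.
\end{equation}
\end{enumerate}
\end{definition}

Such a space is proper and geodesic. The Bishop--Gromov inequality \cite{Sturm,EKS} gives, with $C=C(K,N)$,
\begin{equation}\label{eq:BG}
\meas(B_R(x))\le(R/r)^Ne^{CR}\,\meas(B_r(x))\qquad(x\in X,\ 0<r\le R).
\end{equation}
Erbar--Kuwada--Sturm \cite[Th.~4 and Th.~7]{EKS} proved the Bakry--Ledoux estimate in this setting: for $u\in H^{1,2}$ and $t>0$,
\begin{equation}\label{eq:BL}
|\nabla h_tu|^2+\frac{2t}{N}\cdot\frac{2Kt}{e^{2Kt}-1}(\Delta h_tu)^2\le e^{-2Kt}h_t|\nabla u|^2\qquad\text{$\meas$-a.e.}
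\end{equation}
The factor $2Kt/(e^{2Kt}-1)$ is read as $1$ for $K=0$, and it is at least $1$ for $K\le0$.

\subsection{Heat kernel}

The heat kernel $p$ is continuous, positive and symmetric. When $t$ is understood we write $p_x:=p(x,\cdot,t)$. This function belongs to $D(\Delta)$ and has integral $1$. By \cite[Th.~1.2 and Cor.~1.2]{JLZ}, for $0<t\le1$,
\begin{equation}\label{eq:gauss}
p(x,y,t)+\sqrt t\,|\nabla_xp(x,y,t)|\le\frac{C(K,N)}{\meas(B_{\sqrt t}(x))}e^{-\dist(x,y)^2/(5t)},
\end{equation}
the gradient bound holding for a.e.\ $x$. For $u\in L^2$ we always use the continuous representatives $h_tu(x)=\int_Xup_x\di\meas$ and $\Delta h_tu=h_{t/2}\Delta h_{t/2}u$. Self-adjointness gives
\begin{equation}\label{eq:lapheat}
\Delta h_tu(x)=\int_Xu\,\Delta p_x\di\meas=-\int_X\langle\nabla u,\nabla p_x\rangle\di\meas\qquad(u\in H^{1,2},\ x\in X).
\end{equation}

If $X$ is compact, then $p(\cdot,\cdot,t)$ is Lipschitz and bounded away from zero. The derivative $\partial_tp(x,y,t)=\Delta p_x(y)$ is jointly continuous, because $p(x,y,t)=\langle p(x,\cdot,s),h_{t-2s}p(y,\cdot,s)\rangle_{L^2}$ for $0<2s<t$. Moreover $h_t$ is then a compact operator. So $L^2$ has an orthonormal basis of eigenfunctions of $-\Delta$, which are Lipschitz, and the kernel of $\Delta$ consists of the constants.

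We shall apply \eqref{eq:BL} at a point $x$ to a function that depends on $x$. For this we need the following standard pointwise version (cf.\ \cite[Sect.~4]{EKS}).

\begin{lemma}\label{lem:BL}
Let $K\le0$ and let $u\in H^{1,2}$ be bounded and Lipschitz. Then at every point of $X$,
\[
e^{2Kt}\Big((\lip h_tu)^2+\frac{2t}{N}(\Delta h_tu)^2\Big)\le h_t|\nabla u|^2 .
\]
\end{lemma}
\begin{proof}
Put $v:=h_tu$ and $G:=e^{-2Kt}h_t|\nabla u|^2-\frac{2t}{N}(\Delta v)^2$. The function $G$ is continuous and bounded above, and $|\nabla v|^2\le G$ a.e.\ by \eqref{eq:BL}. Hence $G\ge0$ and $v$ is Lipschitz. Given $x$ and $L>\sqrt{G(x)}$, choose $r>0$ with $G<L^2$ on $B_r(x)$, and truncate $v-v(x)$ between the two functions $\pm L(r-\dist(x,\cdot))^+$. By locality the truncated function has minimal relaxed slope at most $L$, so it is $L$-Lipschitz. It equals $v-v(x)$ near $x$, whence $\lip v(x)\le L$.
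\end{proof}

\subsection{Infinitesimal structure}

Let $\omega_n$ be the volume of the unit ball in $\mathbb{R}^n$. A point $x$ is \textit{$n$-regular} if
\begin{equation}\label{eq:regular}
(X,\dist_r,\meas_r,x):=\Big(X,\frac{\dist}{r},\frac{\meas}{\meas(B_r(x))},x\Big)\longrightarrow(\mathbb{R}^n,\dist_{\mathbb{R}^n},\omega_n^{-1}\mathcal{L}^n,0)\qquad(r\to0^+)
\end{equation}
in the pointed measured Gromov--Hausdorff sense. The structure theory of \cite{MN,KM,DMR,GP1,BS}, together with \cite[Th.~4.1]{AHT}, gives the following.

\begin{theorem}[Essential dimension and density]\label{thm:structure}
For an $\RCD(K,N)$ space there are a unique integer $n=\dim_{\dist,\meas}(X)\in[1,N]$ and a Borel set $\mathcal{R}_n^*$ of $n$-regular points such that $\meas(X\setminus\mathcal{R}_n^*)=0$, the limit
\[
\theta(x):=\lim_{r\to0^+}\frac{\meas(B_r(x))}{\omega_nr^n}
\]
exists in $(0,\infty)$ for all $x\in\mathcal{R}_n^*$, and $\meas=\theta\haus^n$ on $\mathcal{R}_n^*$.
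\end{theorem}

We also use \cite[Th.~3.3]{AHT}: along a pointed measured Gromov--Hausdorff convergent sequence of $\RCD(K,N)$ spaces, the heat kernels satisfy $p_i(x_i,y_i,t)\to p(x,y,t)$ whenever $x_i\to x$ and $y_i\to y$. The next lemma is a routine consequence; the same computation appears in \cite{Kit,Han26}.

\begin{lemma}\label{lem:blowup}
If $\dim_{\dist,\meas}(X)=N$, then $\rho_t(x)\to1/\theta(x)$ as $t\to0^+$ for every $x\in\mathcal{R}_N^*$.
\end{lemma}
\begin{proof}
The heat kernel of $(X,\dist_r,\meas_r)$ with pole $x$ at time $1$ is $q_r:=\meas(B_r(x))\,p(x,\cdot,r^2)$. By the result just quoted, $q_r$ converges along \eqref{eq:regular}, uniformly on bounded sets, to $q(y):=\omega_N(4\pi)^{-N/2}e^{-|y|^2/4}$. For $r\le1$, \eqref{eq:gauss} gives $|q_r\log q_r|\le C\sqrt{q_r}\le Ce^{-\dist_r(x,\cdot)^2/10}$. By \eqref{eq:BG}, the $\dist_r$-ball of radius $R\ge1$ about $x$ has $\meas_r$-measure at most $R^Ne^{CR}$. So the tails of the following integrals are uniformly small, and
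\[
S_{r^2}(x)-\log\meas(B_r(x))=-\int_Xq_r\log q_r\di\meas_r\longrightarrow-\int_{\mathbb{R}^N}q\log q\,\frac{\di y}{\omega_N}=\log\frac{(4\pi e)^{N/2}}{\omega_N}.
\]
In other words, $\rho_{r^2}(x)\,\meas(B_r(x))/(\omega_Nr^N)\to1$.
\end{proof}

\subsection{Second order differential structure}

A \textit{test function} is a bounded Lipschitz function $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$. Examples are $h_tw$ for $w\in L^2\cap L^\infty$ and, on compact spaces, finite sums of eigenfunctions. The next theorem serves only to interpret condition (1a). Part (i) is due to Gigli \cite[Th.~3.3.8]{Gigli}, part (ii) holds because the tangent module has dimension $n$ \cite{GP2}, and part (iii) is due to Han \cite[Prop.~3.2]{Han18}.

\begin{theorem}[Hessian and Laplacian]\label{thm:hess}
Let $f$ be a test function on an $\RCD(K,N)$ space of essential dimension $n$. Then:
\begin{enumerate}
\item[\rm(i)] inequality \eqref{eq:bochner} holds with $|\Hess_f|_{HS}^2$ in place of $(\Delta f)^2/N$;
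\item[\rm(ii)] $(\tr\Hess_f)^2\le n|\Hess_f|_{HS}^2$ a.e.;
\item[\rm(iii)] if $n=N$, then $\Delta f=\tr(\Hess_f)$ a.e.
\end{enumerate}
\end{theorem}

\section{Entropy as a function of the base point}\label{sec3}

In this section $(X,\dist,\meas)$ is a compact $\RCD(K,N)$ space and $0<t\le1$. Since $\rho_t$ does not involve $K$, we may lower $K$ and assume $K\le0$. Set
\[
\alpha:=e^{2Kt}\le1,\qquad I_t(x):=\int_X\frac{|\nabla p_x|^2}{p_x}\di\meas,\qquad\delta_t:=1-\frac{2t\alpha}{N}I_t .
\]
The function $S_t$ is Lipschitz on $X$, and $\partial_tS_t(x)=-\int_X(1+\log p_x)\Delta p_x\di\meas=I_t(x)$.

\begin{lemma}\label{lem:key}
We have $0\le\delta_t\le1$ on $X$. For every Lipschitz function $f$,
\begin{equation}\label{eq:key}
\big(\alpha\langle\nabla h_tf,\nabla S_t\rangle-\delta_t\Delta h_tf\big)^2\le\frac{N}{2t\alpha}\,\delta_t\,D_tf\qquad\text{$\meas$-a.e.},
\end{equation}
where $D_tf:=h_t|\nabla f|^2-\alpha|\nabla h_tf|^2\ge0$.
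\end{lemma}
\begin{proof}
Fix $t$ and $x$, and consider the Lipschitz function $u:=-\log p_x$. Since $p_x\nabla u=-\nabla p_x$, formula \eqref{eq:lapheat} gives
\[
h_t|\nabla u|^2(x)=\Delta h_tu(x)=I_t(x),\qquad h_t\langle\nabla f,\nabla u\rangle(x)=\Delta h_tf(x).
\]
Next, $h_tu$ and $S_t$ agree to first order at $x$. Indeed, the kernels have integral $1$ and $1-1/s\le\log s\le s-1$, so for all $z\in X$
\[
0\le h_tu(z)-S_t(z)=\int_Xp_z\log\frac{p_z}{p_x}\di\meas\le\int_X\frac{(p_z-p_x)^2}{p_x}\di\meas\le C_t\,\dist(z,x)^2 .
\]
Hence $\lip(h_tf+ah_tu)(x)=\lip(h_tf+aS_t)(x)$ for every $a\in\mathbb{R}$. Applying Lemma \ref{lem:BL} to $f+au$ at the point $x$, we obtain
\begin{equation}\label{eq:quadratic}
\alpha\big(\lip(h_tf+aS_t)\big)^2+\frac{2t\alpha}{N}(\Delta h_tf+aI_t)^2\le h_t|\nabla f|^2+2a\Delta h_tf+a^2I_t
\end{equation}
at $x$. The function $u$ no longer appears, so \eqref{eq:quadratic} holds on all of $X$.

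Taking $f=0$ and $a=1$ gives $I_t\le N/(2t\alpha)$, that is, $\delta_t\ge0$. Clearly $\delta_t\le1$. For general $f$, replace $\lip(h_tf+aS_t)$ by $|\nabla(h_tf+aS_t)|$, expand the squares, and drop the nonnegative terms $\alpha a^2|\nabla S_t|^2$ and $\frac{2t\alpha}{N}(\Delta h_tf)^2$ from the left side. This leaves
\[
0\le D_tf-2a\big(\alpha\langle\nabla h_tf,\nabla S_t\rangle-\delta_t\Delta h_tf\big)+a^2\delta_tI_t .
\]
Outside a single null set this holds for all rational $a$, hence for all real $a$. So $D_tf\ge0$ and the discriminant is nonpositive. Together with $I_t\le N/(2t\alpha)$, this is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Since $\alpha^{-1}-1\le Ct$, there is $A=A(K,N)\ge0$ such that
\[
\partial_t\log\rho_t=\frac{N}{2t}-I_t=\frac{N}{2t}\Big(\frac{\delta_t}{\alpha}+1-\frac1\alpha\Big)\ge\frac{N}{2t}\delta_t-A .
\]
Therefore
\begin{equation}\label{eq:mono}
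\partial_t(e^{At}\rho_t)\ge\frac{N}{2t}\delta_t\rho_t\ge0 .
\end{equation}
It follows that $0<\rho_t\le e^A\max_X\rho_1$, that $\rho_t$ has a pointwise limit $\rho_0$ as $t\to0^+$, and that $\int_0^1\big(\int_X\delta_t\rho_t\di\meas\big)\frac{\di t}{t}<\infty$. In particular there are times $t_j\to0^+$ with
\begin{equation}\label{eq:sequence}
\int_X\delta_{t_j}\rho_{t_j}\di\meas\to0 .
\end{equation}

Let $\Delta f=-\lambda f$ with $\lambda>0$ and $\|f\|_{L^2}=1$. Then $h_tf=e^{-\lambda t}f$, and
\begin{equation}\label{eq:deficit}
\int_XD_tf\di\meas=\lambda\big(1-e^{-2(\lambda-K)t}\big)\le2\lambda(\lambda-K)t .
\end{equation}
Because $\rho_t\nabla S_t=-\nabla\rho_t$, an integration by parts gives
\[
\int_X\rho_t\big(\alpha\langle\nabla h_tf,\nabla S_t\rangle-\delta_t\Delta h_tf\big)\di\meas=\int_X(\alpha-\delta_t)\rho_t\,\Delta h_tf\di\meas .
\]
By \eqref{eq:key}, the Cauchy--Schwarz inequality and \eqref{eq:deficit}, we conclude that
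\[
\lambda e^{-\lambda t}\Big|\int_X(\alpha-\delta_t)\rho_tf\di\meas\Big|\le\Big(\frac{N\lambda(\lambda-K)}{\alpha}\int_X\delta_t\rho_t^2\di\meas\Big)^{1/2}.
\]
Let $t=t_j\to0^+$. As $f$ is bounded and $\rho_t$ is uniformly bounded, \eqref{eq:sequence} and dominated convergence give $\int_X\rho_0f\di\meas=0$. Thus only the constant term survives in the eigenfunction expansion of $\rho_0$.
\end{proof}

\section{Characterization of non-collapsed $\RCD$ spaces}\label{sec4}
\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:entropy} and Lemma \ref{lem:blowup}, $\theta$ equals a constant $c\in(0,\infty)$ $\meas$-a.e. Since $\meas=\theta\haus^N$ and $\theta>0$ on $\mathcal{R}_N^*$, we get $\meas=c\haus^N$ on $\mathcal{R}_N^*$. By \eqref{eq:BG}, $\liminf_{r\to0^+}r^{-N}\meas(B_r(x))>0$ at every $x\in X$. The density comparison theorem \cite[Th.~2.4.3]{AT} then shows that every $\meas$-null Borel set is $\haus^N$-null. This applies to $X\setminus\mathcal{R}_N^*$, so $\meas=c\haus^N$ on $X$.
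\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (2) holds, apply Theorem \ref{thm:hess}(iii) and \eqref{eq:BG} with $n$ in place of $N$, taking $R=1+\operatorname{diam}X$ in the latter. This gives (1a) and (1b).

Suppose that (1) holds. If $f$ is a finite sum of eigenfunctions, then $\Delta f=\tr(\Hess_f)$ by (1a). So Theorem \ref{thm:hess}(i) and (ii) give \eqref{eq:bochner} for $f$, with the same $K$ and with $n$ in place of $N$. Now let $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$. The partial sums $f_k$ of its eigenfunction expansion satisfy $f_k\to f$ and $\Delta f_k\to\Delta f$ in $H^{1,2}$, so the inequality passes to $f$. Hence the space is $\RCD(K,n)$. Its essential dimension is $n$, so Corollary \ref{cor:main} gives $\meas=c\haus^n$. Evaluating on $X$ shows that $c=\meas(X)/\haus^n(X)$.
\end{proof}

Condition (1b) was not used in the second half of the proof. Its redundancy is known; see the introduction of \cite{BG}.

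\subsection{The non-compact case}

This subsection is not needed for Theorem \ref{thm:main}. It shows that the same argument yields Conjecture \ref{conj} in general. One only has to truncate $\log p_x$ and replace eigenfunctions by test functions.

\begin{theorem}[\cite{BGHZ}]
If an $\RCD(K,N)$ space has essential dimension $N$, then $\meas=c\haus^N$ for some $c\in(0,\infty)$.
\end{theorem}
\begin{proof}
The proof of Corollary \ref{cor:main} used compactness only through Theorem \ref{thm:entropy}. So it suffices to show that $\rho_0$ exists and is a.e.\ constant. We keep the notation of Section \ref{sec3}, with $K\le0$ and $0<t\le1$, and let $f$ be a test function.

\smallskip
\textit{Step 1: Lemma \ref{lem:key} holds for $f$.} By \eqref{eq:gauss} and \eqref{eq:BG}, $p_x\log p_x$ is integrable and the map $x\mapsto p_x\in L^2$ is locally Lipschitz. For $0<\eps\le1$ we use a standard regularization of the entropy (as in \cite{Ren}, for instance):
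\[
S_t^\eps(x):=-\int_X\eta_\eps(p_x)\di\meas,\qquad I_t^\eps(x):=\partial_tS_t^\eps(x)=\int_X\frac{|\nabla p_x|^2}{p_x+\eps}\di\meas,
\]
where $\eta_\eps(s):=(s+\eps)\log(s+\eps)-\eps\log\eps$. As $\eps\to0^+$ we have $I_t^\eps\uparrow I_t$. Also $S_t^\eps\to S_t$ pointwise, because $|\eta_\eps(s)|\le|s\log s|+s+s^2$.

Fix $x$. The function $u:=-\log(1+p_x/\eps)$ is bounded, Lipschitz and in $H^{1,2}$, since $p_x$ is a test function. It differs from $-\eta_\eps'(p_x)$ by a constant, and $0\le\eta_\eps''\le1/\eps$. As the kernels have integral $1$, Taylor's formula gives
\[
\big|S_t^\eps(z)-S_t^\eps(x)-\big(h_tu(z)-h_tu(x)\big)\big|\le\frac{1}{2\eps}\|p_z-p_x\|_{L^2}^2=O(\dist(z,x)^2)\qquad(z\to x).
\]
Moreover $h_t|\nabla u|^2(x)\le I_t^\eps(x)=\Delta h_tu(x)$, and
\[
b^\eps(x):=h_t\langle\nabla f,\nabla u\rangle(x)=-\int_X\frac{p_x}{p_x+\eps}\langle\nabla f,\nabla p_x\rangle\di\meas\longrightarrow\Delta h_tf(x)\qquad(\eps\to0^+),
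\]
with $|b^\eps|\le\||\nabla f|\|_{L^\infty}(I_t^\eps)^{1/2}$. As before, Lemma \ref{lem:BL} yields, everywhere on $X$,
\[
\alpha\big(\lip(h_tf+aS_t^\eps)\big)^2+\frac{2t\alpha}{N}(\Delta h_tf+aI_t^\eps)^2\le h_t|\nabla f|^2+2ab^\eps+a^2I_t^\eps .
\]
The case $f=0$ gives $I_t^\eps\le N/(2t\alpha)$ and $(\lip S_t^\eps)^2\le N/(2t\alpha^2)$. So $\delta_t\ge0$ and, $X$ being geodesic, the functions $S_t^\eps$ are Lipschitz uniformly in $\eps$. Hence $S_t$ is Lipschitz. Let $\eps\to0^+$. By lower semicontinuity of the minimal relaxed slope, \eqref{eq:quadratic} holds a.e.\ with $|\nabla(h_tf+aS_t)|$ in place of $\lip(h_tf+aS_t)$. This is all that was needed for \eqref{eq:key}.

\smallskip
\textit{Step 2: $\rho_0$ is constant.} Monotone convergence gives $S_t-S_s=\int_s^tI_\tau\di\tau$. So for each $x$ the function $t\mapsto\rho_t(x)$ is locally Lipschitz and satisfies \eqref{eq:mono} for a.e.\ $t$. Thus $\rho_t\to\rho_0$ pointwise with $\rho_t\le e^A\rho_1$, and \eqref{eq:sequence} holds with any given ball in place of $X$. By the spectral theorem, \eqref{eq:deficit} becomes
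\[
\int_XD_tf\di\meas\le2t\int_X\big((\Delta f)^2-K|\nabla f|^2\big)\di\meas .
\]
Let $\psi$ be Lipschitz with compact support. Repeating the end of the proof of Theorem \ref{thm:entropy} with the weight $\psi\rho_t$ in place of $\rho_t$, we obtain
\begin{equation}\label{eq:weak}
\int_X\rho_0\big(\psi\Delta f+\langle\nabla\psi,\nabla f\rangle\big)\di\meas=0 .
\end{equation}
Put $w:=\psi\rho_0$ and choose $f=h_{2s}w$. Then
\[
\||\nabla h_sw|\|_{L^2}^2=\int_X\rho_0\langle\nabla\psi,\nabla h_{2s}w\rangle\di\meas\le\|\rho_0|\nabla\psi|\|_{L^2}\,\||\nabla h_sw|\|_{L^2}.
\]
Letting $s\to0^+$ shows that $w\in H^{1,2}$. So $\rho_0$ is locally in $H^{1,2}$, and \eqref{eq:weak} reads $\int_X\psi\langle\nabla\rho_0,\nabla f\rangle\di\meas=0$. By density this holds for all $f\in H^{1,2}$. Choosing $f$ equal to $\rho_0$ on the support of $\psi$ shows that $|\nabla\rho_0|=0$ a.e. The local Poincar\'e inequality \cite{Rajala} now implies that $\rho_0$ is a.e.\ constant.
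\end{proof}

\end{document}
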